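\documentclass[11pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ent}{\operatorname{Ent}}

\title[Sharp propagation of chaos at any interaction strength]{Sharp entropic propagation of chaos for mean field diffusion with $W^{-1,\infty}$ and $L^p$ interactions of any strength}
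\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider $n$ diffusions on the torus whose interaction kernel is the sum of a divergence free $W^{-1,\infty}$ field and an arbitrary $L^p$ field, with $p\geq d$ and $p>2$. For a class of initial laws that contains i.i.d.\ data with a smooth positive density, we prove that the relative entropy of $k$ particles with respect to the limiting product law is $O(k^2/n^2)$ on every bounded time interval. No smallness of the kernel is assumed. For divergence free kernels the bound is $O(e^{-ct}k^2/n^2)$ for all $t\geq0$. This covers the 2D vortex model at every positive viscosity, where the sharp rate was known only for large viscosity, or for short time and fixed $k$. For this model we also prove a matching lower bound.

The proof uses only the first and the last equation of the BBGKY hierarchy. The levels in between are handled by an inequality for exchangeable laws, which bounds the entropy of $k$ coordinates by the entropy of one coordinate and an $L\log^2L$ norm of the joint density.
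\end{abstract}

\maketitle

\section{Introduction}

Let $d\geq2$ and $n\geq 2$. This paper concerns the rate at which the particle system on $\T^d=\R^d/\mathbb{Z}^d$
\begin{equation}\label{particles}
dX^i_t=\frac1{n-1}\sum_{j\neq i}K(X^i_t-X^j_t)\,dt+\sqrt2\,dW^i_t,\qquad i=1,\dots,n,
\end{equation}
driven by independent Brownian motions, approaches independent copies of the McKean-Vlasov SDE
\begin{equation}\label{mckean}
dX_t=K*m_t(X_t)\,dt+\sqrt2\,dW_t,\qquad m_t=\operatorname{Law}(X_t).
\end{equation}
A time change turns a noise coefficient $\sqrt{2\nu}$ into $\sqrt2$ and $K$ into $K/\nu$. Results that do not restrict the size of $K$ therefore hold at every viscosity $\nu>0$.

Lacker \cite{Lacker} discovered that for bounded or Lipschitz interactions the relative entropy of $k$ particles is $O(k^2/n^2)$. Han \cite[Theorem 1.2]{Han} obtained this rate for divergence free $K\in L^p$, $p>d$. His hypotheses on the initial law force $m_0$ to be uniform. S.~Wang \cite{Wang} removed that restriction and reached $W^{-1,\infty}$ kernels, including the Biot-Savart kernel, provided that the singular part of $K$ is small. He left open whether smallness can be dispensed with. We prove three results.
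\begin{enumerate}
\item The rate $O(k^2/n^2)$ holds for divergence free $W^{-1,\infty}$ kernels of any size, uniformly in time and with exponential decay. On bounded time intervals one may add any $L^p$ kernel, $p\ge d$, $p>2$, with no condition on its divergence.
\item For any exchangeable law, a global $L\log^2L$ bound together with a bound on one marginal implies the rate $O(k^2/n^2)$ for all marginals. The power $2$ of the logarithm cannot be lowered.
\item For the vortex model the order $k^2/n^2$ is attained, for every smooth, positive and non-uniform initial density.
\end{enumerate}

The table places the first result among the earlier ones for singular kernels on the torus. Here $V$ is bounded and $\nabla\cdot V$ is divergence free. The hypotheses on the initial law vary between the rows and are compared in Section \ref{sec:initial}.
\begin{center}
\small
\begin{tabular}{|l|l|l|l|}
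\hline
Kernel & Entropy of $k$ particles & Time range & Reference\\
\hline
$\nabla\cdot V$, any size & $k/n$ & $[0,T]$; $[0,\infty)$ & \cite{JW}; \cite{GLM}\\
$L^p$, $p>d$, divergence free & $k^2/n^2$ & $[0,T]$ & \cite{Han}\\
$\nabla\cdot V+L^\infty$, $\|V\|_\infty<1$ & $k^2/n^2$ & $[0,T]$ & \cite{Wang}\\
$\nabla\cdot V$, $\|V\|_\infty<1$ & $e^{-ct}k^2/n^2$ & $[0,\infty)$ & \cite{Wang}\\
$\nabla\cdot V+L^\infty$, any size & $e^{Ck}/n^2$ & short time & \cite{Wang}\\
\hline
$\nabla\cdot V+L^p$, any size & $k^2/n^2$ & $[0,T]$ & Theorem \ref{thm:main}(a)\\
$\nabla\cdot V$, any size & $e^{-ct}k^2/n^2$ & $[0,\infty)$ & Theorem \ref{thm:main}(b)\\
\hline
\end{tabular}
\end{center}

\smallskip
Our notation is as follows. Measures on a torus are identified with their densities, and $\|\cdot\|_q$ is the norm of $L^q$ for Lebesgue measure. The relative entropy is $H(P\mid Q)=\int\log\frac{dP}{dQ}\,dP$. We write $A\asymp B$ if the ratio lies between two positive universal constants. Put
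$$\ell(z)=2+\log z,\qquad z\geq1,$$
and define convex functions $\Phi,\Psi$ on $[0,\infty)$ by
$$\Phi''(s)=\frac1{1+s},\qquad \Psi''(s)=\frac{\ell(1+s)}{1+s},\qquad \Phi(1)=\Phi'(1)=\Psi(1)=\Psi'(1)=0.$$
Thus $\Phi(s)=(1+s)\log\frac{1+s}2-(s-1)$. A comparison at $s=1$ and as $s\to\infty$ gives
\begin{gather}
\Phi(s)\asymp s\log s-s+1\asymp\frac{(s-1)^2}{1+s}\,\ell(1+s),\qquad \Psi(s)\asymp\frac{(s-1)^2}{1+s}\,\ell(1+s)^2,\label{equiv1}\\
1+\Psi(s)\asymp(1+s)\,\ell(1+s)^2\asymp1+s(\log_+s)^2.\label{equiv2}
\end{gather}

\subsection{Singular interactions of any strength}

\begin{Assumption}\label{ass}
The kernel is a sum $K=K_1+K_2$, where
\begin{itemize}
\item $K_1=\nabla\cdot V$, that is $(K_1)_\alpha=\sum_\gamma\partial_\gamma V_{\alpha\gamma}$, for some $V\in L^\infty(\T^d;\R^{d\times d})$, and $\nabla\cdot K_1=0$ as a distribution;
\item $K_2\in L^p(\T^d;\R^d)$ for some $p$ with $p\geq d$ and $2<p<\infty$.
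\end{itemize}
\end{Assumption}

Such a kernel need not be a function. As in \cite{Wang}, we therefore interpret \eqref{particles} by regularization. Let $K^\varepsilon=K*\eta_\varepsilon$ with a standard mollifier $\eta_\varepsilon$. Given the initial law, $P_t^{(n,n)}$ denotes any weak limit point, as $\varepsilon\to0$, of the law at time $t$ of the system with kernel $K^\varepsilon$. Its marginal on $k$ particles is $P_t^{(n,k)}$. If $K\in L^p$ with $p>d$, or if $K$ is the Biot-Savart kernel, then $P_t^{(n,n)}$ is the law of the usual solution of \eqref{particles}. The limit $m_t$ is the unique smooth solution of
\begin{equation}\label{pde}
\partial_tm=\Delta m-\nabla\cdot(m\,K*m).
\end{equation}
These facts are checked in Section \ref{sec:relax}.

\begin{theorem}\label{thm:main}
Let $K$ satisfy Assumption \ref{ass}, and let $m_0$ be a smooth, strictly positive probability density on $\T^d$. Suppose that $P_0^{(n,n)}$ is exchangeable and absolutely continuous, and that for some $C_0\geq0$
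\begin{equation}\label{initial}
\int\Big(\log_+\frac{dP_0^{(n,n)}}{dm_0^{\otimes n}}\Big)^2dP_0^{(n,n)}\leq C_0,\qquad H\big(P_0^{(n,1)}\mid m_0\big)\leq\frac{C_0}{n^2}.
\end{equation}
\begin{enumerate}
\item[(a)] For every $T>0$ there is a constant $C$, depending only on $K,m_0,C_0,T$, such that
$$H\big(P_t^{(n,k)}\mid m_t^{\otimes k}\big)\leq C\,\frac{k^2}{n^2},\qquad 1\leq k\leq n,\quad 0\leq t\leq T.$$
\item[(b)] If $\nabla\cdot K=0$, there are constants $C,c>0$, depending only on $K,m_0,C_0$, such that
$$H\big(P_t^{(n,k)}\mid m_t^{\otimes k}\big)\leq Ce^{-ct}\,\frac{k^2}{n^2},\qquad 1\leq k\leq n,\quad t\geq0.$$
\end{enumerate}
\end{theorem}

Pinsker's inequality converts these bounds into the rate $O(k/n)$ in total variation. The proof occupies Section \ref{sec:main}.

\subsubsection{Uniform in time estimates}
The sharp uniform in time estimates of \cite{LLF}, \cite[Section 1.1.1]{Han} and \cite{Wang} all require weak interaction. The estimate of \cite{GLM} does not, but it has order $k/n$. Part (b) gives the sharp order for the whole class of kernels in \cite{GLM}. The condition $\nabla\cdot K=0$ cannot simply be dropped from (b), because uniform in time propagation of chaos can fail even for smooth kernels; see \cite[Remark 2.2]{LLF}.

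\subsubsection{Application to the Biot-Savart kernel}
On $\T^2$ let $\mathsf g$ solve $-\Delta\mathsf g=\delta_0-1$, and set
\begin{equation}\label{biot}
K=\kappa\nabla^\perp\mathsf g,\qquad\kappa\in\R\setminus\{0\}.
\end{equation}
This kernel is odd, divergence free and smooth away from $0$. Near $0$ it is a nonzero multiple of $x^\perp/|x|^2$ plus a smooth field. It is not in $L^2$, but it is the divergence of a bounded matrix field \cite{JW,GLM}. Equation \eqref{pde} is then the 2D Navier-Stokes equation in vorticity form, and Theorem \ref{thm:main}(b) applies for every $\kappa$.

\subsubsection{On the initial condition}\label{sec:initial}
The i.i.d.\ law $m_0^{\otimes n}$ satisfies \eqref{initial} with $C_0=0$. The first bound in \eqref{initial} holds whenever a R\'enyi divergence of some order larger than one from $m_0^{\otimes n}$ is bounded in $n$. Under the hypotheses of \cite[Theorem 1.2]{Han} one has $m_0=1$ and a joint density bounded uniformly in $n$, so Theorem \ref{thm:main} contains that result.

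In \cite{Lacker,Wang} it is only assumed that $H(P_0^{(n,k)}\mid m_0^{\otimes k})\leq C k^2/n^2$ for all $k$. By Theorem \ref{thm:static} below, this follows from \eqref{initial}. So for correlated initial data we ask for more than those papers do. We have also made no effort to lower the smoothness of $m_0$.

\subsubsection{Comparison with recent work}
The closest work is \cite{Wang}. In addition to the cases in the table, it treats kernels of any size with $K\in L^d$ and $\nabla\cdot K\in L^d$ on bounded time intervals, by splitting off a small singular part. Feng and Z.~Wang \cite{FW} extend the sharp rate for vortices to the plane and to general circulations, again for large viscosity. Duerinckx and Jabin \cite{DJ} bound the distance between marginals and their limits by $O(1/n)$ for classes of $L^2$ kernels, for fixed $k$ and short time.

For integrable kernels with no structural condition, Hao, Zhang and Zhao \cite{HZZ} prove the rate $k/n$ on path space for kinetic systems. Cazacu, Richard and Toma\v sevi\'c \cite{CRT} prove uniform in time Wasserstein bounds for small $L^p$ kernels on $\R^d$ with confinement. We know of no earlier proof of the rate $k^2/n^2$ for general $K\in L^p$, $d<p<\infty$.

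\subsubsection{Main idea of the proof}
For $W^{-1,\infty}$ kernels, the entropy inequality at level $k$ of the hierarchy contains the Fisher information at level $k+1$. Its coefficient must be smaller than that of the dissipation at level $k$, and this is the source of the smallness condition in \cite{Wang}. We avoid iterating the hierarchy.

Let $h$ be the density of $P_t^{(n,n)}$ with respect to $m_t^{\otimes n}$, and let $h_k$ be its marginals. If $h$ were bounded in $L^2(m_t^{\otimes n})$ uniformly in $n$, the orthogonality of the Hoeffding decomposition would show that
$$g(x,y)=h_2(x,y)-h_1(x)-h_1(y)+1$$
has size $1/n$. This observation has been used near equilibrium \cite{BGS,DJ2} and in a dual form \cite{BDJ}. The function $g$ is the second linear correlation of \cite{DJ}, divided by $m_t^{\otimes 2}$.

We do not have such an $L^2$ bound for all times. What the argument of Jabin and Z.~Wang \cite{JW} does propagate, as we show, is a bound on $\int\Psi(h)\,dm_t^{\otimes n}$. Lemma \ref{lem:bessel} is a substitute for orthogonality at this low integrability: each use of it gains a factor $1/n$ and costs one logarithm. It shows that $g$ and $\nabla_yg$ have size $1/n$ in weighted norms, the latter after integration in time. The first equation of the hierarchy is then a closed linear equation for $h_1$ with a source of size $1/n$. The next result takes care of all other marginals.

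\subsection{An inequality for exchangeable laws}

\begin{theorem}\label{thm:static}
Let $(E,m)$ be a probability space. Let $P$ be an exchangeable probability measure on $E^n$ with density $h$ with respect to $m^{\otimes n}$, and with marginals $P_k$. Then, with a universal constant $C$,
$$H(P_k\mid m^{\otimes k})\leq Ck\,H(P_1\mid m)+C\,\frac{k^2}{n^2}\int\Psi(h)\,dm^{\otimes n},\qquad1\leq k\leq n.$$
\end{theorem}

By \eqref{equiv2}, the last integral is at most $C(1+\int(\log_+h)^2dP)$. The theorem should be compared with the classical bound $H(P_k\mid m^{\otimes k})\leq\frac kn\int\log h\,dP$. It is proved in Section \ref{sec:static}, where we also show that no lower moment of $\log_+h$ would suffice.

\subsection{A matching lower bound}
Lacker \cite{Lacker} showed that $k^2/n^2$ is optimal for a Gaussian system on the whole space. It is remarked in \cite{Wang} that no explicit example on the torus was known. The vortex model provides one.

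\begin{theorem}\label{thm:lower}
Let $K$ be given by \eqref{biot}. Let $m_0$ be smooth, strictly positive and not constant, and let $P_0^{(n,n)}=m_0^{\otimes n}$. There are $c,t_0>0$, depending only on $\kappa$ and $m_0$, such that
$$H\big(P_t^{(n,k)}\mid m_t^{\otimes k}\big)\geq c\,t^2\,\frac{k^2}{n^2},\qquad n\geq3,\quad2\leq k\leq n,\quad0\leq t\leq t_0.$$
\end{theorem}

The constant density has to be excluded, since Lebesgue measure is invariant for the vortex system. The proof is in Section \ref{sec:lower}.

\section{Singular interaction of any strength}\label{sec:main}

Here we prove Theorem \ref{thm:main}. We use Theorem \ref{thm:static}, whose proof relies only on Section \ref{sec:ineq}.

Until Section \ref{sec:relax}, we replace $K,V,K_2$ by their mollifications and assume that the initial law has a smooth positive density. All densities are then smooth and positive. We omit $\varepsilon$ from the notation. No constant depends on $\varepsilon$, on $n$, or on the smoothness of $P_0^{(n,n)}$. Constants may depend on $T$ in case (a), but not in case (b).

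\subsection{Estimates on the kernel and on the limiting density}

\begin{lemma}\label{lem:kernel}
For every $\delta>0$ there is $C_\delta$ such that, for all $\varphi\in H^1(\T^d)$,
\begin{gather}
\|K*\varphi\|_\infty\leq C(\|\nabla\varphi\|_1+\|\varphi\|_1),\label{K1}\\
\|K*\varphi\|_2\leq\delta\|\nabla\varphi\|_1+C_\delta\|\varphi\|_1,\qquad
\|K*\varphi\|_\infty\leq\delta\|\nabla\varphi\|_2+C_\delta\|\varphi\|_2,\label{K2}\\
\|K_2\varphi\|_2^2\leq\delta\|\nabla\varphi\|_2^2+C_\delta\|\varphi\|_2^2.\label{K3}
\end{gather}
The last bound also holds for translates and reflections of $K_2$. If $\nabla\cdot K=0$, the decomposition in Assumption \ref{ass} can be chosen with $K_2$ constant.
\end{lemma}

\begin{proof}
We decompose the original kernel. Mollification does not increase the norms of the pieces, so the constants are uniform in $\varepsilon$.

Bound \eqref{K1} follows from $K_1*\varphi=V*\nabla\varphi$, from $K_2\in L^d$, and from the embedding $W^{1,1}\subset L^{d/(d-1)}$. For \eqref{K2}, write $V=V'+V''$ with $\|V'\|_2\leq\delta$ and $V''$ smooth. Then $K-\nabla\cdot V'\in L^2$, and Young's convolution inequality applies. For \eqref{K3}, split $K_2$ into a bounded part and a part with small $L^p$ norm. Then use H\"older's inequality and the embedding $H^1\subset L^{2p/(p-2)}$, which is valid because $p\geq d$ and $p>2$.

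Finally, put $K_2^0=K_2-\int K_2$. The Sobolev-Poincar\'e inequality gives $|\int K_2^0\varphi|\leq C\|\nabla\varphi\|_1$. By the Hahn-Banach theorem, $K_2^0$ is the divergence of a bounded matrix field. If $\nabla\cdot K=0$, then $K_2^0$ is also divergence free and can be moved into $K_1$.
\end{proof}

In case (b) we always take $K_2$ constant. Set
$$\theta(t)=\|\nabla\log m_t\|_\infty+\|\nabla^2m_t/m_t\|_\infty.$$
Bounds of the following kind are familiar, see \cite{GLM}. We include a proof that covers our class of kernels.

\begin{proposition}\label{prop:density}
There are $\lambda$ and $C$ such that $\lambda^{-1}\leq m_t\leq\lambda$ and $\theta(t)\leq C$ on $[0,T]$. Every Sobolev norm of $m_t$ is bounded on $[0,T]$. In case (b), $\lambda^{-1}\leq m_t\leq\lambda$ and $\theta(t)\leq Ce^{-t/2}$ for all $t\geq0$.
\end{proposition}

\begin{proof}
Since $K_1*m$ is divergence free,
$$\frac12\frac d{dt}\|m\|_2^2+\|\nabla m\|_2^2=\int m\,\nabla m\cdot K_2*m\leq\|\nabla m\|_2\,\sup_y\|K_2(\cdot-y)m\|_2.$$
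By \eqref{K3} and Gronwall's lemma, $\|m_t\|_2$ is bounded on $[0,T]$. In case (b) the integral vanishes, and Poincar\'e's inequality gives $\|m_t-1\|_2\leq e^{-4\pi^2t}\|m_0-1\|_2$.

Let $s\geq1$ be an integer. We use the Leibniz rule, \eqref{K2}, and the interpolation inequality $\|\nabla^jm\|_2\leq\|m\|_2^{1-j/r}\|\nabla^rm\|_2^{j/r}$ with $r=s$ and $r=s+1$. This gives
\begin{align*}
\|\nabla^s(m\,K*m)\|_2&\leq C_s\sum_{j=0}^s\big(\delta\|\nabla^{j+1}m\|_2+C_\delta\|\nabla^jm\|_2\big)\|\nabla^{s-j}m\|_2\\
&\leq C_s'\|m\|_2\big(\delta\|\nabla^{s+1}m\|_2+C_\delta\|\nabla^sm\|_2\big).
\end{align*}
For small $\delta$, the energy estimate of order $s$ becomes
$\frac d{dt}\|\nabla^sm\|_2^2+\|\nabla^{s+1}m\|_2^2\leq C\|\nabla^sm\|_2^2$.
Interpolating once more, now for $m-1$, we find
$$\frac d{dt}\|\nabla^sm\|_2^2+\|\nabla^sm\|_2^2\leq C\|m-1\|_2^2.$$
Hence $\|\nabla^sm_t\|_2$ is bounded on $[0,T]$, and is at most $Ce^{-t/2}$ in case (b).

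By \eqref{K1}, $\nabla\cdot(K*m)$ is bounded on $[0,T]$, and it vanishes in case (b). The maximum principle gives the two-sided bound on $m_t$. Sobolev embedding then gives the bounds on $\theta$.
\end{proof}

\subsection{Functional inequalities}\label{sec:ineq}
In this subsection $(E,m)$ is any probability space, integrals are taken with respect to powers of $m$, and all constants are universal.

\subsubsection{A weighted Bessel inequality}
We begin with a bound for self-normalized sums. The symmetrization in its proof is a classical device; see \cite{PLS}.

\begin{lemma}\label{lem:self}
Let $\xi_1,\dots,\xi_N$ be independent, bounded, centered real random variables. Put $Y=\sum_i\xi_i$ and $S=\sum_i(\xi_i^2+\E\xi_i^2)$. For every random variable $A\geq0$,
$$\E[AY^2]\leq4\,\E\big[SA\min(\log_+A,N)\big]+6\,\E S.$$
\end{lemma}

\begin{proof}
The function $\chi(y,s)=s\exp(y^2/(4s))$, with $\chi(0,0)=0$, is continuous and convex on the convex set $\{y^2\leq Ns\}$. Indeed, $s e^{z/s}$ is convex in $(z,s)$ and increasing in $z$.

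Let $(\xi_i')$ be an independent copy of $(\xi_i)$. Put $\tilde Y=\sum(\xi_i-\xi_i')$ and $\tilde S=\sum(\xi_i-\xi_i')^2$. The conditional expectation of $(\tilde Y,\tilde S)$ given $(\xi_i)$ is $(Y,S)$, so $\E\chi(Y,S)\leq\E\chi(\tilde Y,\tilde S)$. Given the numbers $|\xi_i-\xi_i'|$, the variable $\tilde Y$ is a Rademacher sum. Under this conditioning, on $\{\tilde S>0\}$ and with an independent standard Gaussian $Z$,
$$\E\exp\big(\tilde Y^2/(4\tilde S)\big)=\E\exp\big(Z\tilde Y/(2\tilde S)^{1/2}\big)\leq\E e^{Z^2/4}=\sqrt2.$$
Therefore $\E\chi(Y,S)\leq\sqrt2\,\E S$.

Let $b=Y^2/(4S)$, with $b=0$ if $S=0$. We have $b\leq N$ and $Ab\leq A\log_+A+e^b$. Hence $Ab\leq A\min(\log_+A,N)+e^b$. Multiply by $4S$ and take expectations.
\end{proof}

For an integrable symmetric function $F$ on $E^N$, let $F_k$ be the function on $E^k$ obtained by integrating out $N-k$ variables. In particular $F_0=\int F$.

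\begin{lemma}\label{lem:bessel}
Let $F$ and $w\geq1$ be integrable symmetric functions on $E^N$, and let $r\in\{0,1\}$. Then
$$N\int_E\frac{|F_1-F_0|^2}{w_1+w_0}\,\ell(w_1+w_0)^r\leq C\int_{E^N}\frac{|F|^2}w\,\ell(w)^{r+1}.$$
The function $F$ may be vector valued.
\end{lemma}

\begin{proof}
It suffices to treat scalar $F$. Put
$$A=\frac w{\ell(w)^{r+1}},\qquad b=\frac w{\ell(w)^r},\qquad\omega=\frac{w_1+w_0}{\ell(w_1+w_0)^r}.$$
The map $z\mapsto z/\ell(z)^r$ is increasing and concave on $[1,\infty)$. Hence $b\geq\frac12$ and $\omega\geq\frac12$, and Jensen's inequality gives $b_1+b_0\leq2\omega$. Also $A\log_+A\leq b$, because $A\leq w$.

Fix $M>0$ and let $\psi=\one_{\{|F_1|\leq M\}}(F_1-F_0)/\omega$, a bounded function on $E$. Apply Lemma \ref{lem:self} to $\xi_i=\psi(x_i)-\int\psi$. Since $S\leq2\sum_i(\psi(x_i)^2+\int\psi^2)$, we obtain
$$\int AY^2\leq C\int Sb\leq CN\int\psi^2(b_1+b_0)\leq CN\int\psi^2\omega.$$
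By symmetry and the Cauchy-Schwarz inequality,
$$N\int\psi^2\omega=N\int(F_1-F_0)\psi=\int FY\leq\Big(\int\frac{F^2}A\Big)^{1/2}\Big(CN\int\psi^2\omega\Big)^{1/2}.$$
Thus $N\int\psi^2\omega\leq C\int F^2/A$. Let $M\to\infty$.
\end{proof}

\subsubsection{Pair correlations}
Let $h$ be a symmetric probability density on $E^n$ with $\cE:=\int\Psi(h)<\infty$. Write $f=h_1$ and
\begin{equation}\label{defg}
g(x,y)=h_2(x,y)-f(x)-f(y)+1,\qquad\Omega(x,y)=1+h_2(x,y)+f(x)+f(y).
\end{equation}
Let $N=\lfloor n/2\rfloor$. For $x\in E$ and $\by\in E^N$ put $u(x,\by)=h_{N+1}(x,\by)$, $v(\by)=h_N(\by)$, and
\begin{equation}\label{defzeta}
\zeta(x)=\int_{E^N}\frac{(u-v)^2}{2+u+v}\,\ell(2+u+v)\,m^{\otimes N}(d\by).
\end{equation}

\begin{lemma}\label{lem:pair}
We have
\begin{equation}\label{twosteps}
\int\zeta\leq\frac{C\cE}N,\qquad N\int\frac{g(x,y)^2}{\Omega(x,y)}\,m(dy)\leq C\zeta(x)\quad\text{for a.e. }x.
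\end{equation}
In particular,
\begin{equation}\label{pair0}
\iint\frac{g^2}\Omega\leq\frac{C\cE}{n^2}.
\end{equation}
If $E=\T^d$ and $h$ is smooth, then also
\begin{equation}\label{pair1}
\iint\frac{|\nabla_yg|^2}\Omega\leq\frac{C\cD}{n^2},\qquad\cD:=\int\Psi''(h)|\nabla h|^2.
\end{equation}
\end{lemma}

\begin{proof}
Fix $\by$. Apply Lemma \ref{lem:bessel} with $r=1$, $F=h_{2N}(\cdot,\by)-1$ and $w=1+h_{2N}(\cdot,\by)$. Here $F_1-F_0=u-v$ and $w_1+w_0=2+u+v$. Integrate in $\by$, and use \eqref{equiv1} together with $\int\Psi(h_{2N})\leq\cE$, which is Jensen's inequality. This proves the first bound in \eqref{twosteps}.

Next fix $x$. Apply the lemma in the variables $\by$, with $r=0$, $F=u-v$ and $w=2+u+v$. Now $F_1(y)=h_2(x,y)-f(y)$ and $F_0=f(x)-1$. So $F_1-F_0=g$, while $w_1+w_0=4+\Omega\leq5\Omega$. This proves the second bound.

For \eqref{pair1}, fix $x_n=y$. Apply the lemma in the other $n-1$ variables, with $r=0$, $F=\nabla_nh$ and $w=1+h$. Then $F_1-F_0=\nabla_yg$ and $w_1+w_0=2+h_2+f(y)\leq2\Omega$. Integration in $y$ and symmetry give
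\[
(n-1)\iint\frac{|\nabla_yg|^2}\Omega\leq C\int\Psi''(h)|\nabla_nh|^2=\frac{C\cD}n.\qedhere
\]
\end{proof}

\subsubsection{Exponential laws of large numbers}
The next lemma restates, for bounded functions, the large deviation estimates of \cite{JW}. The use of martingales to prove such estimates is due to Lim, Lu and Nolen \cite{LLN}.

\begin{lemma}\label{lem:lln}
Let $\phi:E^2\to[-1,1]$ satisfy $\int\phi(x,y)\,m(dy)=0$ for all $x$, and put
$$G=\sum_{i=1}^n\Big(\frac1{n-1}\sum_{j\neq i}\phi(x_i,x_j)\Big)^2.$$
Then $\int e^{cG}\leq2$ for a universal $c>0$, and for every $A\geq0$ on $E^n$,
\begin{equation}\label{change}
\int AG\leq C\Big(1+\int A\log_+A\Big).
\end{equation}
If in addition $\int\phi(x,y)\,m(dx)=0$ for all $y$, the same conclusions hold for $G=\big|\frac1{n-1}\sum_{i\neq j}\phi(x_i,x_j)\big|$.
\end{lemma}

\begin{proof}
For martingale differences $D_j$ and $q\geq2$, one has $\|\sum D_j\|_{L^q}^2\leq(q-1)\sum\|D_j\|_{L^q}^2$; see \cite{Rio}. In the first case we apply this with exponent $2q$, conditionally on $x_i$. This gives $\|G\|_{L^q}\leq n(2q-1)/(n-1)\leq4q$.

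In the second case, $D_j=\sum_{i<j}(\phi(x_i,x_j)+\phi(x_j,x_i))$ are martingale differences. Given $x_j$, each $D_j$ is a sum of independent centered terms. Two applications of the inequality give $\|G\|_{L^q}^2\leq4(q-1)^2(n-1)^{-2}\sum_j(j-1)\leq4q^2$.

In both cases the exponential bound follows by expanding in series. Then \eqref{change} follows from $cAG\leq A\log_+A+e^{cG}$.
\end{proof}

\subsection{The two ends of the hierarchy}
From now on $Q=m_t^{\otimes n}$ and $h=dP_t^{(n,n)}/dQ$. The objects $f,g,\Omega,\cE,\cD$ of Section \ref{sec:ineq} are formed with $m=m_t$. We also set
$$\cF=\int\Phi(f)\,dm_t,\qquad\cJ=\int\frac{|\nabla f|^2}{1+f}\,dm_t.$$

We use one identity twice. Suppose that smooth positive functions $q$ and $\rho$ on a torus satisfy
$$\partial_tq=\Delta q-\nabla\cdot(bq),\qquad\partial_t(\rho q)=\Delta(\rho q)-\nabla\cdot(b\rho q)-\nabla\cdot(Jq)$$
for vector fields $b$ and $J$. For smooth $\chi$ we have $\partial_t(\chi(\rho)q)=\chi'(\rho)\partial_t(\rho q)+(\chi(\rho)-\rho\chi'(\rho))\partial_tq$. An integration by parts then yields
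\begin{equation}\label{identity}
\frac d{dt}\int\chi(\rho)q=-\int\chi''(\rho)|\nabla\rho|^2q+\int\chi''(\rho)\nabla\rho\cdot J\,q.
\end{equation}

\begin{proposition}[Level $n$]\label{prop:global}
On $[0,T]$,
$$\cE'\leq-\tfrac14\cD+C(1+\cE).$$
In case (b), $\cE'\leq-\frac14\cD+C\theta(1+\cE)$ for all $t\geq0$.
\end{proposition}

\begin{proof}
For $l=1,2$ let
$$\beta^{(l)}_i=\frac1{n-1}\sum_{j\neq i}\big(K_l(x_i-x_j)-K_l*m(x_i)\big),\qquad I_l=\sum_i\int h\Psi''(h)\nabla_ih\cdot\beta_i^{(l)}\,dQ.$$
By \eqref{identity}, $\cE'=-\cD+I_1+I_2$. Put $z=1+h$ and $A=z\ell(z)$, and let $\Theta(s)=\int_0^sr\Psi''(r)\,dr$. Then $\log A\leq 2\ell(z)$, and by \eqref{equiv2},
\begin{equation}\label{Abounds}
0\leq\Theta(h)\leq A,\qquad h^2\Psi''(h)\leq A,\qquad\int A\log_+A\,dQ\leq C(1+\cE).
\end{equation}

\emph{The term $I_1$.} We follow the integration by parts of \cite{JW}. We have $\nabla_i\cdot\beta_i^{(1)}=0$ and $\beta_i^{(1)}=\nabla_i\cdot B_i$, where
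$$B_i=\frac1{n-1}\sum_{j\neq i}\big(V(x_i-x_j)-V*m(x_i)\big).$$
Since $h\Psi''(h)\nabla_ih=\nabla_i\Theta(h)$,
\begin{align*}
I_1&=-\sum_i\int\Theta(h)\,\beta_i^{(1)}\cdot\nabla\log m(x_i)\,dQ\\
&=\sum_i\int h\Psi''(h)\,\nabla\log m(x_i)\cdot B_i\nabla_ih\,dQ+\int\frac{\Theta(h)}{n-1}\sum_{i\neq j}\phi(x_i,x_j)\,dQ,
\end{align*}
with
$$\phi(x,y)=\big(V(x-y)-V*m(x)\big):\frac{\nabla^2m(x)}{m(x)}.$$
Clearly $|\phi|\leq C\theta$ and $\int\phi(x,y)m(y)\,dy=0$. Moreover $\int\phi(x,y)m(x)\,dx=0$, because $\sum_{\alpha,\gamma}\partial_\alpha\partial_\gamma V_{\alpha\gamma}=0$.

The first sum in $I_1$ is at most $\frac14\cD+\theta^2\int A\sum_i|B_i|^2dQ$. Apply the first case of Lemma \ref{lem:lln} to the entries of $B_i$, and the second case to $\phi$. With \eqref{Abounds} this gives
\begin{equation}\label{I1}
I_1\leq\tfrac14\cD+C(\theta+\theta^2)(1+\cE).
\end{equation}
In case (b), $K_2$ is constant and $I_2=0$. As $\theta$ is bounded, that case is proved.

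\emph{The term $I_2$.} By symmetry, $I_2\leq\frac14\cD+n\int A|\beta_1^{(2)}|^2dQ$. Fix $x_1$ and apply Lemma \ref{lem:self} to each component of $\xi_j=K_2(x_1-x_j)-K_2*m(x_1)$, $j=2,\dots,n$. Since $|K_2|^2*m\leq\lambda\|K_2\|_2^2$, symmetry gives
$$n\int A|\beta_1^{(2)}|^2dQ\leq C\int\big(1+|K_2(x_1-x_2)|^2\big)\,\omega\,dQ,\qquad\omega=z\,\ell(z)\min(\ell(z),n).$$
By \eqref{equiv2}, $\int\omega\,dQ\leq C(1+\cE)$. As a function of $z$, $\log\omega$ is locally Lipschitz with derivative between $0$ and $2/z$. Hence
$$\int|\nabla_2\sqrt\omega|^2dQ\leq\int\frac\omega{z^2}|\nabla_2h|^2dQ\leq n\int\Psi''(h)|\nabla_2h|^2dQ=\cD.$$
Now apply \eqref{K3} in the variable $x_2$ to the function $\sqrt{\omega\,m(x_2)}$, and integrate in the other variables. We get
$$\int|K_2(x_1-x_2)|^2\omega\,dQ\leq2\delta\cD+(\delta\theta^2+C_\delta)\int\omega\,dQ.$$
For small $\delta$ we conclude that $I_2\leq\frac12\cD+C(1+\cE)$. Together with \eqref{I1}, this proves the claim.
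\end{proof}

\begin{proposition}[Level $1$]\label{prop:one}
On $[0,T]$,
$$\cF'\leq-\tfrac14\cJ+C\cF+\frac C{n^2}(\cD+\cE).$$
In case (b), the same inequality holds for all $t\geq0$ with $C\theta\cF$ in place of $C\cF$.
\end{proposition}

\begin{proof}
The law $fm$ of one particle solves
$$\partial_t(fm)=\Delta(fm)-\nabla\cdot\Big(m(x)\int K(x-y)h_2(x,y)m(y)\,dy\Big).$$
Insert $h_2=f(x)+(f(y)-1)+g(x,y)$, and put
$$\sigma=(f-1)m,\qquad R(x)=\int K(x-y)g(x,y)m(y)\,dy.$$
Identity \eqref{identity} gives
\begin{equation}\label{Fprime}
\cF'=-\cJ+\int\frac{\nabla f\cdot R}{1+f}\,dm+\int\frac{\nabla f\cdot K*\sigma}{1+f}\,dm.
\end{equation}

\emph{The source term.} By \eqref{K1} and the bound on $\theta$,
$$|R(x)|\leq C\int(|\nabla_yg|+|g|)\,m(dy).$$
Since $\int\Omega(x,y)\,m(dy)=2(1+f(x))$, the Cauchy-Schwarz inequality yields
$$\frac{|R(x)|^2}{1+f(x)}\leq C\int\frac{|\nabla_yg|^2+g^2}\Omega\,m(dy).$$
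By \eqref{pair0} and \eqref{pair1}, the first integral in \eqref{Fprime} is at most $\frac14\cJ+Cn^{-2}(\cD+\cE)$.

\emph{The linear term.} The Cauchy-Schwarz inequality, $\int(1+f)\,dm=2$ and \eqref{equiv1} give
$$\|\sigma\|_1\leq C\sqrt{\cF},\qquad\|\nabla\sigma\|_1\leq\sqrt{2\cJ}+C\sqrt{\cF}.$$
The second integral in \eqref{Fprime} is at most $\frac14\cJ+\lambda\|K*\sigma\|_2^2$. By \eqref{K2} with small $\delta$, this is at most $\frac12\cJ+C\cF$.

In case (b), $K*\sigma$ is divergence free, so the same integral equals
$$-\int\Phi'(f)\,K*\sigma\cdot\nabla\log m\,dm.$$
Since $|\Phi'(f)|\leq|f-1|$, it is at most $\theta\|\sigma\|_1\|K*\sigma\|_\infty$. By \eqref{K1}, this is at most $C\theta\sqrt{\cF}(\sqrt{\cJ}+\sqrt{\cF})\leq\frac12\cJ+C\theta\cF$.
\end{proof}

\subsection{Closing the estimates}\label{sec:close}
Let $Z=n^2\cF+M\cE$, with a constant $M\geq1$ to be chosen. By \eqref{initial}, \eqref{equiv1} and \eqref{equiv2}, $Z(0)\leq CM(1+C_0)$. By Theorem \ref{thm:static} and \eqref{equiv1},
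\begin{equation}\label{HZ}
H\big(P_t^{(n,k)}\mid m_t^{\otimes k}\big)\leq C\,\frac{k^2}{n^2}\,Z(t).
\end{equation}

\emph{Case (a).} For $M$ large, the dissipation in Proposition \ref{prop:global} absorbs the term $\cD$ in Proposition \ref{prop:one}. Thus
\begin{equation}\label{Zgronwall}
Z'\leq C(1+Z),
\end{equation}
and $Z$ is bounded on $[0,T]$.

\emph{Case (b).} Since $\theta$ is integrable on $[0,\infty)$, Proposition \ref{prop:global} shows that $\sup_t\cE\leq C$. Write $\Ent_Q(F)=\int F\log F\,dQ-\int F\,dQ\,\log\int F\,dQ$. The bounds $\lambda^{-1}\leq m_t\leq\lambda$, the Holley-Stroock lemma and tensorization \cite[Chapter 5]{BGL} give the logarithmic Sobolev inequality
$$\Ent_Q(F)\leq C\int\frac{|\nabla F|^2}F\,dQ,$$
with $C$ independent of $n$ and $t$. This is also how the inequality enters in \cite{GLM}.

Taking $F=1+f(x_1)$ gives $\cF\leq C\cJ$. Taking $F=1+h$ gives $\bar\Phi:=\int\Phi(h)\,dQ\leq C\cD$. We also know that $\bar\Phi\leq C\cE\leq C$. Finally take $F=1+\Phi(h)$. A comparison at $1$ and at infinity shows that
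$$\frac{(\Phi')^2}{1+\Phi}\leq C\Psi'',\qquad\Psi\leq C(1+\Phi)\log(1+\Phi).$$
Therefore
$$\cE\leq C\Ent_Q(1+\Phi(h))+C(1+\bar\Phi)\log(1+\bar\Phi)\leq C\cD+C\bar\Phi\leq C\cD.$$
For $M$ large, Propositions \ref{prop:global} and \ref{prop:one} now give
$$Z'\leq-cZ+Ce^{-t/2}(1+Z)$$
for some $c\in(0,\frac12)$. Hence $Z(t)\leq Ce^{-ct}$. In view of \eqref{HZ}, both parts of Theorem \ref{thm:main} hold for the regularized system.

\subsection{Removing the regularization}\label{sec:relax}

\subsubsection{The initial law}
Fix $\varepsilon$, and let $P_0^{(n,n)}$ be as in Theorem \ref{thm:main}, with relative density $h$. Let $(S_\tau)$ be the Markov semigroup with generator $\Delta+\nabla\log m_0\cdot\nabla$, which is symmetric in $L^2(m_0)$. The density $S_\tau^{\otimes n}h$ is smooth, positive and symmetric, and its first marginal is $S_\tau f$. By Jensen's inequality, passing to this density increases neither $\cE(0)$ nor $\cF(0)$.

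As $\tau\to0$ the initial laws converge in total variation, and hence so do the laws at time $t$. The estimates pass to the limit by lower semicontinuity of relative entropy.

\subsubsection{The kernel}
By Proposition \ref{prop:density}, \eqref{K1} and the equation, the regularized solutions $m^\varepsilon$ and their time derivatives are bounded on $[0,T]$ in every Sobolev space. So their limit points are smooth positive solutions of \eqref{pde}. If $m$ and $\tilde m$ are two smooth solutions and $w=m-\tilde m$, then \eqref{K2} gives
$$\frac12\frac d{dt}\|w\|_2^2+\|\nabla w\|_2^2\leq\|\nabla w\|_2\big(\|w\|_2\|K*m\|_\infty+\|\tilde m\|_2\|K*w\|_\infty\big)\leq\|\nabla w\|_2^2+C\|w\|_2^2.$$
Thus the smooth solution is unique, and $m_t^\varepsilon\to m_t$. Relative entropy is jointly lower semicontinuous under weak convergence. This completes the proof of Theorem \ref{thm:main}. \qed

\subsubsection{Identification of the limit}
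Let $K\in L^p$ with $p>d$. For independent Brownian motions $B^1,B^2$ with arbitrary starting points, the heat kernel bound gives
$$\E\int_0^t|F(B^1_s-B^2_s)|^2ds\leq Ct^{1-d/p}\|F\|_p^2,\qquad t\leq1.$$
Fix $n$ and $T$. By Khasminskii's lemma, the Girsanov densities associated with $K^\varepsilon$ are bounded in $L^2$. Taking $F=K^\varepsilon-K$ shows that they converge in probability to the density associated with $K$. So $P_t^{(n,n)}$ is the law of the usual weak solution of \eqref{particles}.

Let $K$ be given by \eqref{biot}. Then \eqref{particles} has a unique solution up to the first collision, and collisions are excluded by the following standard argument. Put $\mathcal H=\sum_{i\neq j}\mathsf g(x_i-x_j)$. Away from collisions, the drift is orthogonal to $\nabla\mathcal H$ and $\Delta\mathcal H=2n(n-1)$. So $\mathcal H(X_t)-2n(n-1)t$ is a local martingale that is bounded below on bounded time intervals. It cannot tend to $+\infty$ in finite time, hence there is no collision. Since $K^\varepsilon\to K$ in $C^1$ on compact sets not containing $0$, the regularized solutions converge almost surely to the solution of \eqref{particles}.

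\section{The inequality for exchangeable laws}\label{sec:static}

We now prove Theorem \ref{thm:static}. We keep the notation of Section \ref{sec:ineq}, assume that $\cE=\int\Psi(h)$ is finite, and write $H_k=H(P_k\mid m^{\otimes k})$. Note that $\int(h-1)^2/(1+h)\leq2$. So \eqref{equiv1} and the Cauchy-Schwarz inequality give
\begin{equation}\label{HnE}
H_n\leq C\cE,\qquad H_n^2\leq C\cE.
\end{equation}

\subsection{Mutual information of two coordinates}

\begin{proposition}\label{prop:mutual}
If $h\geq\frac12$, then $H_2\leq2H_1+C\cE/n^2$.
\end{proposition}

\begin{proof}
Put $\pi(x,y)=f(x)f(y)$, so that
\begin{equation}\label{mutual}
H_2-2H_1=\iint\Big(h_2\log\frac{h_2}\pi-h_2+\pi\Big).
\end{equation}
Since $f\geq\frac12$, we have $1\leq4\pi$ and $f(x),f(y)\leq2\pi$. Hence $\Omega\leq h_2+8\pi$. Let $B=\{h_2>8\pi\}$.

\emph{Step 1: the complement of $B$.} There $\Omega\leq16\pi$, and the integrand in \eqref{mutual} is at most $(h_2-\pi)^2/\pi$. Moreover $h_2-\pi=g-(f(x)-1)(f(y)-1)$. So this region contributes at most
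$$32\iint\frac{g^2}\Omega+2\Big(\int\frac{(f-1)^2}f\Big)^2\leq\frac{C\cE}{n^2}+CH_1^2\leq\frac{C\cE}{n^2}.$$
Here we used \eqref{pair0}, \eqref{equiv1}, the classical bound $H_1\leq H_n/n$, and \eqref{HnE}.

\emph{Step 2: the set $B$.} Let $\phi=\one_B\log(h_2/\pi)\geq0$. The contribution of $B$ is at most
$$\iint h_2\phi=\frac1N\int\tau,\qquad\text{where }\tau(x):=N\int h_2(x,y)\phi(x,y)\,m(dy).$$
The function $\tau$ is finite a.e., because $\phi\leq\log(4h_2)$ and $H_2<\infty$. By \eqref{twosteps}, it suffices to prove that $\tau(x)\leq C\zeta(x)$ for a.e.\ $x$.

Fix $x$. Put $G(\by)=\sum_{j=1}^N\phi(x,y_j)$ and $M=\int e^G\geq1$. On $B$ we have $g\geq h_2/2$ and $\Omega\leq2h_2$, so that $h_2\leq8g^2/\Omega$. Also $e^\phi-1\leq2\cdot\one_Bh_2/f(x)$. By independence and \eqref{twosteps},
\begin{equation}\label{logM}
f(x)\log M\leq f(x)\,N\int(e^\phi-1)\,m(dy)\leq16N\int\frac{g^2}\Omega\,m(dy)\leq C\zeta(x).
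\end{equation}

By symmetry, $\int uG=\tau(x)$. Since $f(y)\leq2\pi\leq h_2/4$ on $B$, we also have
$$\int vG=N\int f(y)\phi(x,y)\,m(dy)\leq\tfrac14\tau(x).$$
With $z=(u-2v)_+$ it follows that $\tau(x)\leq2\int zG$.

For $z,G\geq0$ and $a>0$ one has $zG\leq z\log_+(z/a)+a(e^G-1)$, as is seen by maximizing over $G$. Choose $a=f(x)/M$, and use $f(x)\geq\frac12$ and $\int z\leq\int u=f(x)$. This gives
\begin{equation}\label{zG}
\int zG\leq\int z\log_+(2z)+f(x)\log M+f(x)\Big(1-\frac1M\Big)\leq\int z\log_+(2z)+2f(x)\log M.
\end{equation}
Where $z>0$ we have $u>2v\geq1$. There $u-v\geq u/2$ and $2+u+v\leq4u$, so that
$$z\leq u\leq16\,\frac{(u-v)^2}{2+u+v},\qquad\log_+(2z)\leq\ell(2+u+v).$$
By \eqref{defzeta}, $\int z\log_+(2z)\leq16\zeta(x)$. Together with \eqref{logM} and \eqref{zG}, this gives $\tau(x)\leq C\zeta(x)$.
\end{proof}

\subsection{Doubling the number of coordinates}

\begin{proof}[Proof of Theorem \ref{thm:static}]
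Replace $h$ by $(1+h)/2$. By convexity, this does not increase $\cE$. It changes $H_k$ into $\frac12\int\Phi(h_k)$, which is comparable to $H_k$ by \eqref{equiv1}. So we may assume that $h\geq\frac12$.

Let $k\leq n/2$ and $r=\lfloor n/k\rfloor\geq n/(2k)$. Regard $h_{rk}$ as a symmetric density of $r\geq2$ variables in $(E^k,m^{\otimes k})$. Since $\int\Psi(h_{rk})\leq\cE$, Proposition \ref{prop:mutual} yields
$$\frac{H_{2k}}{2k}\leq\frac{H_k}k+\frac{Ck\,\cE}{n^2}.$$
Summing a geometric series, we get $H_k\leq kH_1+Ck^2\cE/n^2$ whenever $k\leq n$ is a power of two. For general $k\leq n/2$, use a power of two in $[k,2k)$ and the monotonicity of $H_k$ in $k$. For $k>n/2$, use $H_k\leq H_n$ and \eqref{HnE}.
\end{proof}

\begin{remark}[The exponent $2$ is optimal]
Let $0<\alpha<2$ and $\epsilon=n^{-\alpha}$. Let $m$ be uniform on $E=\{-1,1\}$, and put
$$P=(1-\epsilon)m^{\otimes n}+\tfrac\epsilon2\big(\delta_{(1,\dots,1)}+\delta_{(-1,\dots,-1)}\big).$$
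Then $P_1=m$, and $\int(\log_+h)^\alpha dP\leq(\epsilon+2^{1-n})n^\alpha$ is bounded in $n$. Take $k=\lceil3+\alpha\log_2n\rceil$. The event that the first $k$ coordinates agree has probability at least $\epsilon$ under $P$, and at most $\epsilon/4$ under $m^{\otimes n}$. Relative entropy dominates the squared Hellinger distance, so $H_k\geq\epsilon/4$. This is of larger order than $k^2/n^2$.
\end{remark}

\section{The lower bound for the vortex model}\label{sec:lower}

We prove Theorem \ref{thm:lower}. For i.i.d.\ initial data, $Z(0)=0$ in Section \ref{sec:close}. So \eqref{Zgronwall} gives $Z(t)\leq Ct$ for $t\leq1$. By \eqref{HZ}, Section \ref{sec:relax} and Pinsker's inequality,
\begin{equation}\label{TV3}
\big\|P_t^{(n,3)}-m_t^{\otimes3}\big\|_{TV}\leq\frac{C\sqrt t}n,\qquad t\leq1.
\end{equation}
For a smooth function $\varphi$ on $\T^2$, put $\varphi_t=\varphi-\int\varphi\,dm_t$ and
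$$q_t=\iint\varphi_t(y)\,K(x-y)\cdot\nabla\varphi(x)\,m_t(dx)\,m_t(dy).$$
The function $t\mapsto q_t$ is continuous.

\subsection{Choice of a test function}
We claim that $q_0\neq0$ for some $\varphi$. Since $K$ is odd and divergence free,
$$q_0=-\frac12\iint\varphi_0(x)\varphi_0(y)\,L(x,y)\,m_0(dx)\,m_0(dy),$$
where $L(x,y)=K(x-y)\cdot(\nabla\log m_0(x)-\nabla\log m_0(y))$ is bounded and symmetric.

Suppose that $q_0=0$ for all $\varphi$. By polarization, $L(x,y)=b(x)+b(y)$ for $x\neq y$, with the smooth function $b(x)=\int L(x,y)\,m_0(dy)-\frac12\iint L\,dm_0^{\otimes2}$. Let $y$ tend to $x$ along a unit vector $e$. It follows that $e^\perp\cdot\nabla^2\log m_0(x)\,e$ does not depend on $e$. This expression changes sign when $e$ is replaced by $e^\perp$, so it vanishes. Thus $\partial_1\partial_2\log m_0=0$ and $(\partial_1^2-\partial_2^2)\log m_0=0$. Taking Fourier coefficients, we see that $m_0$ is constant, which is a contradiction.

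We fix $\varphi$ with $q_0\neq0$.

\subsection{Growth of a correlation}
Let $\gamma(t)=\E[\varphi_t(X_t^1)\varphi_t(X_t^2)]$, so that $\gamma(0)=0$. Define
\begin{align*}
\Gamma(x,z)&=\tfrac12\big[\Delta\varphi(x)+\Delta\varphi(z)+K(x-z)\cdot(\nabla\varphi(x)-\nabla\varphi(z))\big],\\
\Lambda_t(x,y,z)&=\tfrac12K(x-y)\cdot\big(\varphi_t(y)\nabla\varphi(x)-\varphi_t(x)\nabla\varphi(y)\big)\\
&\qquad-\tfrac12\varphi_t(y)\,K(x-z)\cdot(\nabla\varphi(x)-\nabla\varphi(z)).
\end{align*}
This is the usual symmetrization for the vorticity equation. Both functions are bounded, because $|K(x)|\leq C/|x|$. Moreover
$$\frac d{dt}\int\varphi\,dm_t=\int\Gamma\,dm_t^{\otimes2},\qquad\int\Lambda_t\,dm_t^{\otimes3}=q_t.$$

By the maximum principle for the regularized systems, $P_t^{(n,n)}$ has a density bounded by $\|m_0\|_\infty^n$. As $K\in L^1$, all terms in It\^o's formula for $\gamma$ are integrable. Using exchangeability and the oddness of $K$, we obtain for a.e.\ $t$
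$$\gamma'(t)=2\,\E\Big[\varphi_t(X_t^2)\Big(\Gamma(X_t^1,X_t^3)-\int\Gamma\,dm_t^{\otimes2}\Big)\Big]+\frac2{n-1}\,\E\Lambda_t(X_t^1,X_t^2,X_t^3).$$
The first integrand has mean zero under $m_t^{\otimes3}$. So \eqref{TV3} gives $|\gamma'(t)-2q_t/(n-1)|\leq C\sqrt t/n$. Hence there is $t_0\in(0,1]$, independent of $n$, such that
\begin{equation}\label{cov}
|\gamma(t)|\geq\frac{|q_0|\,t}n,\qquad t\leq t_0.
\end{equation}

\subsection{From correlation to entropy}
For $2\leq k\leq n$ let
$$U=\frac1{k-1}\sum_{1\leq i\neq j\leq k}\varphi_t(x_i)\varphi_t(x_j).$$
Its mean is $k\gamma(t)$ under $P_t^{(n,k)}$, and zero under $m_t^{\otimes k}$. By the second case of Lemma \ref{lem:lln} and a Taylor expansion, there are $s_0,C_1>0$ depending only on $\varphi$ such that $\log\int e^{sU}dm_t^{\otimes k}\leq C_1s^2$ for $|s|\leq s_0$. The variational formula for relative entropy gives
$$H\big(P_t^{(n,k)}\mid m_t^{\otimes k}\big)\geq sk\gamma(t)-C_1s^2,\qquad|s|\leq s_0.$$
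Choose $s$ with the sign of $\gamma(t)$ and with $|s|=|q_0|tk/(2C_1n)$. This is admissible after decreasing $t_0$. By \eqref{cov}, the right side is at least $q_0^2t^2k^2/(4C_1n^2)$. This proves Theorem \ref{thm:lower}. \qed

\section{Concluding remarks}

The following questions are not answered here.
\begin{enumerate}
\item Does Theorem \ref{thm:main} remain true if \eqref{initial} is replaced by the bounds $H(P_0^{(n,k)}\mid m_0^{\otimes k})\leq C_0k^2/n^2$ for all $k$? For small $\|V\|_\infty$ and bounded $K_2$, the answer is yes by \cite{Wang}.
\item Can the large viscosity condition be removed from the result of \cite{FW} on the plane? Theorem \ref{thm:static} holds on any space, but Propositions \ref{prop:global} and \ref{prop:one} use the boundedness of $\nabla\log m_t$.
\item Assumption \ref{ass} excludes the gradient flow of the logarithmic gas. Sharp global estimates for such systems are obtained in \cite{DGR}. Is there an $L\log^2L$ version of the modulated free energy that leads to the rate $k^2/n^2$ for their marginals?
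\end{enumerate}

\end{document}
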